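\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TV}{\text{\rm Tot.Var.}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\title{On the change of speed of a single wave for conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

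\begin{abstract}
We show that, in the approximate solutions of a scalar conservation law given by wavefront tracking or by the Glimm scheme, the speed of \emph{every} wave has total variation in time at most $\frac12\|f''\|_{L^\infty}\TV(\bar u)$. No convexity is assumed. For wavefront tracking the constant is optimal for each flux, and the condition $f\in C^{1,1}$ is necessary.

We then prove a bound of the same form for the Glimm scheme applied to an arbitrary strictly hyperbolic system with data of small total variation.

The quadratic interaction estimates for the change of speed, which are known in both cases, follow by integrating these bounds over the set of waves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $u_\e$ be an approximate solution of the Cauchy problem
\begin{equation}\label{cauchy}
u_t+f(u)_x=0,\qquad u(0,\cdot)=\bar u\in BV(\R),
\end{equation}
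built by wavefront tracking \cite{D} or by the Glimm scheme \cite{G}. The equation is either scalar or a strictly hyperbolic system. We make no assumption of convexity, genuine nonlinearity or linear degeneracy.

By Liu's wave tracing \cite{L}, in the form given in \cite{BM1,BM3}, the jumps of $u_\e$ are divided into elementary pieces, called \emph{waves}, which can be followed in time until they are canceled. The set $\W$ of all waves carries a natural measure $ds$, the strength. Let $0=t_0<t_1<\dots$ be the times at which Riemann problems are solved, and let $\sigma(t_j,s)$ be the speed given to the wave $s$ at time $t_j$. The total change of speed of $s$ is
\begin{equation}\label{var}
\Var(s):=\sum_j\big|\sigma(t_j,s)-\sigma(t_{j-1},s)\big|,
\end{equation}
where the sum runs over the $j$ such that $s$ is present at both times.

For a scalar equation, Bianchini and Modena \cite[Theorems 1 and 2]{BM1} proved the \emph{quadratic interaction estimate}
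\begin{equation}\label{quadratic}
\int_\W\Var(s)\,ds\le c\,\|f''\|_{L^\infty}\TV(\bar u)^2,\qquad c=3+2\log2 .
\end{equation}
They extended it to a triangular system in \cite{BM2} and to general systems in \cite{BM3}. It is the main ingredient in the proof of the convergence rate of the Glimm scheme \cite{AM,MB}. The potential used in these papers depends on the history of the solution; Modena \cite{M} found one which depends only on its present and future. Recently Baitenov and Modena constructed a potential which depends only on the present profile, both for scalar equations \cite{BaM1} and for systems \cite{BaM2}. In the scalar case it yields \eqref{quadratic} with $c=\frac12$.

All these estimates concern the $L^1$ norm of $\Var$. They leave open the possibility that a few waves change their speed by an amount which is unbounded as $\e\to0$. For a strictly convex flux this is easily excluded, because shocks never split. In general a wave can leave a shock and join it again arbitrarily many times. A bound on the change of speed in the supremum norm, in terms of the cubic amount of interaction and of the cancellation, was proposed in \cite{AM} and disproved in \cite[Appendix A]{BM1}. To our knowledge, no bound on $\sup\Var$ independent of $\e$ was known for general fluxes, even for scalar equations.

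\subsection{Main result}

We prove such a bound. Write $\bar u_\e:=u_\e(0,\cdot)$. As usual, $\bar u_\e$ is chosen so that $\TV(\bar u_\e)\le\TV(\bar u)$.

\begin{mainthm}\label{T_scalar}
Let \eqref{cauchy} be scalar, with $f'$ Lipschitz continuous. Let $u_\e$ be a wavefront tracking solution, or a Glimm solution with any sampling sequence. Then every wave $s$ satisfies
\begin{equation}\label{E_scalar}
\Var(s)\le\tfrac12\,\|f''\|_{L^\infty}\TV(\bar u_\e).
\end{equation}
\end{mainthm}

\begin{maincor}\label{C_scalar}
Under the same assumptions,
\begin{equation}\label{E_integrated}
\int_\W\Var(s)\,ds\le\|f''\|_{L^\infty}\min\Big\{\tfrac12\TV(\bar u_\e),\ \tfrac34\osc(\bar u_\e)\Big\}\,\TV(\bar u_\e).
\end{equation}
\end{maincor}

The first bound in \eqref{E_integrated} is the one of \cite{BaM1}, and it is just the integral of \eqref{E_scalar}. The second is linear in the total variation; it could also be deduced from the estimates on the cost function in \cite{BaM1}. Proposition \ref{P_optimal} shows that, for wavefront tracking, none of the three constants can be lowered for any flux, and that each of the three estimates forces $f'$ to be Lipschitz continuous.

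The pointwise bound is not special to scalar equations.

\begin{mainthm}\label{T_system}
Let $f$ be smooth and strictly hyperbolic near $0\in\R^n$. There are $C,\delta_0>0$, depending only on $f$, with the following property. If $|\bar u(-\infty)|+\TV(\bar u)\le\delta_0$ and $u_\e$ is a Glimm solution, with any $\e>0$ and any sampling sequence, then every wave $w$ of every family satisfies
\begin{equation}\label{E_system}
\Var(w)\le C\,\TV(\bar u).
\end{equation}
\end{mainthm}

The set of all waves, including those created by interactions, has measure at most $C\,\TV(\bar u)$. Thus \eqref{E_system} implies the main theorem of \cite{BM3}, which we do not use in the proof. It also shows that the Glimm scheme is consistent uniformly with respect to the wave, and that all limits of wave trajectories have a derivative of bounded variation (Corollary \ref{C_traj}).

\subsection{Sketch of the proof}

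Consider a positive wave of a scalar equation, sitting at the value $\xi$ of $u$. Its speed in a jump $I=[a,b]$ is the slope $\Sigma(I)$ of $\conv_If$ at $\xi$. Let $\Phi(I)$ be the largest variation of $\Sigma$ along increasing chains of intervals which contain $\xi$ and end with $I$. Then $\Phi(I)\le\frac12\|f''\|_{L^\infty}|I|$, and $\Phi$ does not change when a Riemann problem splits into its wavefronts. When the jump carrying the wave changes from $I$ to $J$, we prove that
\[
|\Sigma(J)-\Sigma(I)|\le\Phi(J)-\Phi(I)+\|f''\|_{L^\infty}|I\setminus J|.
\]
The total variation drops by $2|I\setminus J|$, so Theorem \ref{T_scalar} follows by summation.

A supremum over all the ways of assembling a jump, subtracted from a function of the total variation, is also the principle behind the \emph{cost} of Baitenov and Modena \cite{BaM1}. Their cost adds up the changes of speed of all waves along a tree of mergers. Our functional follows one wave along a chain.

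For systems, $f$ is replaced by a reduced flux $F$ which changes at every interaction. The cost is stable under $L^1$ perturbations of $F''$ \cite{BaM2}, whereas our stability estimate for $\Phi$ requires the $L^\infty$ norm. We obtain it by writing $\Phi$ as a supremum of linear functionals of $F$. It is sufficient because $\Phi$ depends only on the shock containing the wave, and on this shock the change of speed is nearly constant. The error which remains is the $L^1$ norm of the change of speed. Its sum over all interactions is at most $C\,\TV(\bar u)\sup\Var$, and can be absorbed.

\subsection{Structure of the paper}

Section \ref{S_convex} defines $\Phi$ and proves its properties. Section \ref{S_scalar} treats both schemes for scalar equations, and proves Theorem \ref{T_scalar}, Corollary \ref{C_scalar} and their optimality. Section \ref{S_system} proves Theorem \ref{T_system}. Apart from the existence of the schemes and elementary facts on convex envelopes, we rely only on the construction of the Riemann solver \cite{BB} and on Bianchini's estimate for the wave strengths \cite{B}. Both are recalled in Section \ref{Ss_waves_sys}.

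\subsection{Notations}

\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A\subset\R$, and $\osc_Ag=\sup_Ag-\inf_Ag$.
\item $\conv_Ig$ is the convex envelope of $g$ on the interval $I$.
\item $F_\e$ is the piecewise affine interpolation of $F$ with nodes in $\e\Z$.
\item $\I(s)=(0,s]$ if $s\ge0$, and $\I(s)=[s,0)$ if $s<0$.
\item $C$ denotes constants which depend only on $f$.
\end{itemize}

\section{Convex Envelopes}\label{S_convex}

In this section $F$ is a $C^{1,1}$ function on an interval and $K\ge\|F''\|_{L^\infty}$. We treat two settings together: the \emph{continuous} one, where $X=\R$ and $g=F$, and the \emph{discrete} one, where $X=\e\Z$ and $g=F_\e$. All intervals are compact, have endpoints in $X$ and lie in the domain of $F$.

\subsection{Definitions and elementary results}

A \emph{contact point} of $I$ is a point of $I\cap X$ at which $\conv_Ig=g$. The contact points form a closed set containing the endpoints of $I$. We use two standard facts (see \cite[Section 2]{BM1}).
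\begin{enumerate}[(E1)]
\item $\conv_Ig$ is affine on each subinterval whose interior contains no contact point.
\item A contact point of $I$ is a contact point of each subinterval containing it. If the endpoints of $H\subset I$ are contact points of $I$, then $\conv_Hg=\conv_Ig$ on $H$.
\end{enumerate}
Set
\[
S(p,q):=\int_0^1F'\big((1-\theta)p+\theta q\big)\,d\theta .
\]
This is the slope of the chord of $F$ if $p\ne q$, and it is $F'(p)$ if $p=q$. It satisfies
\begin{equation}\label{S_lip}
|S(p,q)-S(p',q')|\le\tfrac K2\big(|p-p'|+|q-q'|\big).
\end{equation}

\begin{definition}
Fix $\xi\in X$. An interval $I=[a,b]$ is \emph{marked} if $a<\xi\le b$. Its \emph{speed} $\Sigma(I)$ is the left derivative of $\conv_Ig$ at $\xi$.
\end{definition}

The intersection of two marked intervals is marked. For a marked $I$, let $q_I$ be the smallest contact point which is $\ge\xi$, and let $p_I$ be the supremum of the contact points which are $<\xi$. There are two possibilities. Either $p_I<\xi$, and the envelope is affine on $[p_I,q_I]$. Or contact points accumulate at $\xi$ from the left, and then $p_I=q_I=\xi$ and $\Sigma(I)=F'(\xi)$. In both cases
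\begin{equation}\label{support}
\Sigma(I)=S(p_I,q_I),\qquad g\ge\ell_I\ \text{ on }I,\qquad g=\ell_I\ \text{ at }p_I\text{ and }q_I,
\end{equation}
where $\ell_I$ is an affine function with slope $\Sigma(I)$. Consequently, using the continuity of $S$ when the two arguments coincide,
\begin{equation}\label{saddle}
S(p,q_I)\le\Sigma(I)\le S(p_I,q)\qquad\text{for }p,q\in I\cap X,\ p\le\xi\le q .
\end{equation}

The first formula in the next lemma is the classical max--min formula of isotonic regression \cite{BBBB}. We write $\Sigma_F$ when the dependence on $F$ matters.

\begin{lemma}\label{L_maxmin}
If $[a,b]$ is marked, then
\[
\Sigma([a,b])=\sup_{p\in[a,\xi)\cap X}\ \min_{q\in[\xi,b]\cap X}S(p,q).
\]
Hence, for marked intervals $[a,b]\subset[a',b']$ and $I$, and for another function $\bar F$,
\begin{gather}
-\tfrac K2(b'-b)\le\Sigma([a',b'])-\Sigma([a,b])\le\tfrac K2(a-a'),\label{Sigma_lip}\\
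|\Sigma_F(I)-\Sigma_{\bar F}(I)|\le\|F'-\bar F'\|_{L^\infty(I)}.\label{Sigma_flux}
\end{gather}
\end{lemma}

\begin{proof}
Let $I=[a,b]$. The formula follows from \eqref{saddle}: take $q=q_I$ for one inequality, and $p=p_I$ for the other (or let $p\uparrow\xi$, if $p_I=\xi$). By the formula and \eqref{S_lip}, moving the right endpoint from $b$ to $b'$ lowers $\Sigma$ by an amount in $[0,\frac K2(b'-b)]$. Moving the left endpoint from $a$ to $a'$ raises it by an amount in $[0,\frac K2(a-a')]$. This gives \eqref{Sigma_lip}, and \eqref{Sigma_flux} is immediate from the formula.
\end{proof}

\subsection{The functional \texorpdfstring{$\Phi$}{Phi}}

\begin{definition}
For a marked interval $I$ set
\[
\Phi(I):=\sup\sum_{j=1}^N\big|\Sigma(I_j)-\Sigma(I_{j-1})\big|,
\]
where the supremum is over all finite chains $I_0\subset I_1\subset\dots\subset I_N=I$ of marked intervals.
\end{definition}

\begin{proposition}\label{P_key}
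Let $H,I,J$ be marked.
\begin{enumerate}[(1)]
\item $0\le\Phi(I)\le\frac K2|I|$.
\item If $H\subset I$ and the endpoints of $H$ are contact points of $I$, then $\Sigma(H)=\Sigma(I)$ and $\Phi(H)=\Phi(I)$.
\item We have
\begin{equation}\label{key}
|\Sigma(J)-\Sigma(I)|\le\Phi(J)-\Phi(I)+K|I\setminus J|.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{Sigma_lip}, the $j$-th term of the sum is at most $\frac K2|I_j\setminus I_{j-1}|$.

(2) Let $L\subset I$ be marked. By (E2) the endpoints of $L\cap H$ are contact points of $L$, so $\Sigma(L\cap H)=\Sigma(L)$. Intersecting a chain for $I$ with $H$ therefore gives a chain for $H$ with the same sum. Conversely, $I$ can be appended to any chain for $H$.

(3) If $I\subset J$, append $J$ to the chains for $I$. If \eqref{key} holds for the pairs $(I,I\cap J)$ and $(I\cap J,J)$, it holds for $(I,J)$. It remains to consider $J\subset I$. By moving one endpoint at a time, we may assume that $I$ and $J$ have a common endpoint.

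Let $J=[a,b]$ and $I=[a,b+\delta]$, and let $I_j=[a_j,b_j]$ be a chain for $I$. Adding an interval to a chain does not decrease its sum, so we may assume that $b_r=b$ for some $r$. By the left inequality in \eqref{Sigma_lip},
\[
|\Sigma(I_j)-\Sigma(I_{j-1})|\le\Sigma(I_j)-\Sigma(I_{j-1})+K(b_j-b_{j-1}).
\]
Using this for $j>r$, we see that the sum of the chain is at most
\[
\Phi(I_r)+\Sigma(I)-\Sigma(I_r)+K\delta .
\]
Since $I_r\subset J$, the case already proved gives $\Phi(I_r)\le\Phi(J)-\Sigma(J)+\Sigma(I_r)$. Hence
\[
\Phi(I)\le\Phi(J)+\Sigma(I)-\Sigma(J)+K\delta .
\]
This is \eqref{key}, because $\Sigma(I)\le\Sigma(J)$.

If instead $I=[a-\delta,b]$, choose $r$ with $a_r=a$ and use the right inequality in \eqref{Sigma_lip}. The same computation, with $-\Sigma$ in place of $\Sigma$, gives $\Phi(I)\le\Phi(J)+\Sigma(J)-\Sigma(I)+K\delta$. Now $\Sigma(J)\le\Sigma(I)$, and we conclude.
\end{proof}

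\subsection{Further estimates}

The following result is needed only for systems.

\begin{proposition}\label{P_stab}
In the continuous setting, if $I$ is marked and $F,\bar F\in C^{1,1}(I)$, then
\[
|\Phi_F(I)-\Phi_{\bar F}(I)|\le\tfrac12|I|\,\|F''-\bar F''\|_{L^\infty(I)} .
\]
\end{proposition}

\begin{proof}
A \emph{staircase} is a finite sequence $(a_j,b_j)_{j=0}^N$ in $I\times I$ with $a_0=b_0=\xi$, in which each step is either a \emph{left step} ($a_j\le a_{j-1}$, $b_j=b_{j-1}$) or a \emph{right step} ($a_j=a_{j-1}$, $b_j\ge b_{j-1}$). Put $S_j=S(a_j,b_j)$. The \emph{gain} of a left step is $S_j-S_{j-1}$, and that of a right step is $S_{j-1}-S_j$. The total gain $G_F$ of a fixed staircase is linear in $F$, and $|G_F|\le\frac12|I|\,\|F''\|_{L^\infty(I)}$ by \eqref{S_lip}. It is therefore enough to prove that
\begin{equation}\label{dual}
\Phi_F(I)=\sup_{\text{staircases}}G_F .
\end{equation}

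\smallskip
\emph{Step 1: the inequality $\le$.} Let $L\subset I$ be marked, and let $p_L\le a\le\xi\le b\le q_L$. We can go from $(a,b)$ to $(p_L,q_L)$ in two steps, through $(a,q_L)$ or through $(p_L,b)$. By \eqref{saddle}, the two gains satisfy respectively
\begin{align*}
S(a,b)-2S(a,q_L)+\Sigma(L)&\ge S(a,b)-\Sigma(L),\\
2S(p_L,b)-S(a,b)-\Sigma(L)&\ge\Sigma(L)-S(a,b).
\end{align*}
So one of them is at least $|\Sigma(L)-S(a,b)|$.

Now let $(I_j)$ be a chain for $I$. By (E2) the intervals $[p_{I_j},q_{I_j}]$ increase with $j$. Join $(\xi,\xi),(p_{I_0},q_{I_0}),\dots,(p_{I_N},q_{I_N})$ by the better of the two routes each time. By \eqref{support}, the resulting staircase has gain at least $\sum_j|\Sigma(I_j)-\Sigma(I_{j-1})|$.

\smallskip
\emph{Step 2: the inequality $\ge$.} Take a staircase and a small $\eta>0$, and replace every $a_j$, including $a_0$, by $\min\{a_j,\xi-\eta\}$. This changes the total gain by $O(\eta)$, and the intervals $I_j=[a_j,b_j]$ are now marked. Write
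\[
\Sigma_j=\Sigma(I_j),\qquad m_j=F-\ell_{I_j},\qquad P_j=\frac{m_j(a_j)+m_j(b_j)}{|I_j|}.
\]
Then $m_j\ge0$ on $I_j$, and
\begin{equation}\label{S_P}
S_j=\Sigma_j+P_j-\frac{2m_j(a_j)}{|I_j|}=\Sigma_j-P_j+\frac{2m_j(b_j)}{|I_j|}.
\end{equation}
We claim that the gain of the $j$-th step is at most $|\Sigma_j-\Sigma_{j-1}|+P_{j-1}-P_j$.

For a right step, the point $p_{I_j}$ lies in $[a_j,\xi]\subset I_{j-1}$, and there $\ell_{I_j}=F\ge\ell_{I_{j-1}}$. Since $\Sigma_j\le\Sigma_{j-1}$, the inequality $\ell_{I_j}\ge\ell_{I_{j-1}}$ persists to the left of this point. So $0\le m_j(a_j)\le m_{j-1}(a_{j-1})$. As $|I_j|\ge|I_{j-1}|$, the first identity in \eqref{S_P} gives the claim. For a left step we argue in the same way at $q_{I_j}$, using $\Sigma_j\ge\Sigma_{j-1}$. We get $0\le m_j(b_j)\le m_{j-1}(b_{j-1})$, and the second identity gives the claim.

Summing over $j$, the total gain is at most $\Phi(I)+P_0$. Finally $I_0=[\xi-\eta,\xi]$ and $m_0(\xi)=0$, so $P_0=\Sigma_0-S_0\le K\eta/2$. Letting $\eta\to0$ proves \eqref{dual}.
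\end{proof}

\section{Scalar conservation laws}\label{S_scalar}

Throughout this section $K=\|f''\|_{L^\infty}$ and $V_j=\TV(u_\e(t_j,\cdot))$. In wavefront tracking, $\bar u_\e$ has finitely many jumps and takes values in $X=\e\Z$, and the flux is $g=f_\e$. In the Glimm scheme $X=\R$, $g=f$ and $t_j=j\e$, and we adopt the usual normalization $0<f'<1$ on the range of the solution.

\subsection{Definition of waves}

We describe the waves of \cite[Sections 3.1 and 4.1]{BM1} in a form common to both schemes. A jump from $u^-$ to $u^+>u^-$ carries one \emph{positive} wave for each state $\xi\in(u^-,u^+]\cap X$. The speed of this wave is $\Sigma([u^-,u^+])$, computed with $F=f$ and the point $\xi$. Negative waves and their speeds are defined through the symmetry $u\mapsto-u$, $f(u)\mapsto-f(-u)$, which preserves $K$. The measure $ds$ is the Lebesgue measure in $\xi$ for the Glimm scheme, and it gives mass $\e$ to each wave for wavefront tracking. The set $\W$ of the waves of $\bar u_\e$ has measure $V_0$.

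Both schemes alternate two operations.
\begin{description}
\item[Cutting] A jump is divided at contact points into smaller jumps, and each wave goes with the piece containing its state. In wavefront tracking the pieces are the wavefronts. In the Glimm scheme there are two pieces, possibly empty: the waves with speed at most the sampling number, and the others.
\item[Collision] Two adjacent jumps $(u^L,u^M)$ and $(u^M,u^R)$ are replaced by $(u^L,u^R)$. An incoming wave \emph{survives} if the new jump carries a wave with the same sign and state, and it is then identified with that wave. Otherwise it is canceled.
\end{description}
As in \cite{BM1}, we suppose that wavefronts meet two at a time. This is no restriction: a multiple collision can be written as a finite sequence of binary ones at the same point, and doing so can only increase the sums \eqref{var}.

The \emph{amount of cancellation} of a collision is
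\[
\Can=|u^M-u^L|+|u^R-u^M|-|u^R-u^L| .
\]
The amounts of all collisions at time $t_j$ add up to $V_{j-1}-V_j$. If a surviving wave comes from a jump covering the interval $I$, and the new jump covers $J$, then
\begin{equation}\label{lost}
|I\setminus J|=\Can/2 .
\end{equation}

\subsection{The main theorem in the scalar case}

Let $\Var_N(s)$ be the part of the sum \eqref{var} with $j\le N$. Let $\Can_j(s)$ be the amount of cancellation of the collision which $s$ survives at time $t_j$, and set $\Can_j(s)=0$ if there is no such collision.

\begin{proof}[Proof of Theorem \ref{T_scalar}]
We may assume that $s$ is positive. Apply Section \ref{S_convex} with $\xi$ equal to its state. Let $J_j$ be the interval covered by the jump carrying $s$ at time $t_j$, and let $I_j\subset J_{j-1}$ be the piece with which $s$ arrives there. By Proposition \ref{P_key}(2),
\[
\Sigma(I_j)=\Sigma(J_{j-1})=\sigma(t_{j-1},s),\qquad\Phi(I_j)=\Phi(J_{j-1}).
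\]
Thus \eqref{key} and \eqref{lost} give
\begin{equation}\label{step}
|\sigma(t_j,s)-\sigma(t_{j-1},s)|\le\Phi(J_j)-\Phi(J_{j-1})+\tfrac K2\,\Can_j(s).
\end{equation}
If $s$ is present at time $t_N$, it follows that
\begin{equation}\label{telescope}
\Var_N(s)\le\Phi(J_N)+\frac K2\sum_{j\le N}\Can_j(s)\le\frac K2V_N+\frac K2(V_0-V_N)=\frac K2V_0 .
\end{equation}
Since $N$ is arbitrary, this proves \eqref{E_scalar}.
\end{proof}

\begin{remark}
By \eqref{step}, the quantity $\frac K2V_j-\Phi(J_j)$ is a nonnegative potential for the wave $s$. It is local in time, and its decrease bounds the change of speed of $s$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C_scalar}]
The first bound is the integral of \eqref{E_scalar}. For the second, put $\omega=\osc(\bar u_\e)$, so that every jump has size at most $\omega$. Fix $N$. If $s$ is present at time $t_N$, let $L(s)$ be the size of the jump carrying it at that time. Otherwise let $L(s)$ be the size of the incoming jump carrying $s$ at the collision where it is canceled. The first inequality in \eqref{telescope}, applied at the last time $t_j\le t_N$ at which $s$ is present, and Proposition \ref{P_key}(1),(2) give
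\[
\Var_N(s)\le\frac K2L(s)+\frac K2\sum_{j\le N}\Can_j(s).
\]
We integrate the right-hand side in $s$. The terms $\frac K2L(s)$ of the waves present at time $t_N$ contribute at most $\frac K2\omega V_N$. All other terms come from collisions of jumps of opposite signs. If the two sizes are $\ell+\delta$ and $\delta$, with $\ell\ge0$, then $\Can=2\delta$. The surviving waves have measure $\ell$, and each incoming jump loses waves of measure $\delta$. Such a collision contributes
\[
K\delta\ell+\frac K2\big(\delta(\ell+\delta)+\delta^2\big)\le\frac32K\delta(\ell+\delta)\le\frac34K\omega\,\Can .
\]
The total is at most $\frac12K\omega V_N+\frac34K\omega(V_0-V_N)\le\frac34K\omega V_0$.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{P_optimal}
Let $f\in C^1(\R)$ and $c\ge0$. Suppose that one of the inequalities
\[
\sup_\W\Var\le cV_0,\qquad\int_\W\Var\,ds\le cV_0^2,\qquad\int_\W\Var\,ds\le c\osc(\bar u_\e)V_0
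\]
holds for all $\e>0$ and all wavefront tracking solutions. Then $f'$ is Lipschitz continuous, and respectively $c\ge\frac12K$, $c\ge\frac12K$, $c\ge\frac34K$.
\end{proposition}

\begin{proof}
Let $\lambda_i=S(i\e,(i+1)\e)$, and suppose $\lambda_i\ne\lambda_{i-1}$. Take two wavefronts of size $\e$ which together cover $[(i-1)\e,(i+1)\e]$, positive if $\lambda_{i-1}>\lambda_i$ and negative otherwise. They merge, and both change speed by $|\lambda_i-\lambda_{i-1}|/2$. Each of the three inequalities then gives $|\lambda_i-\lambda_{i-1}|\le4c\e$. Letting $\e\to0$, we see that $f'$ is Lipschitz continuous.

Let $u_*$ be a point where $f''(u_*)$ exists and is not zero. By symmetry assume $f''(u_*)=-\kappa<0$. For $p,q$ within distance $O(\e)$ of $u_*$,
\[
S(p,q)=f'(u_*)-\kappa\Big(\frac{p+q}2-u_*\Big)+o(\e).
\]
We measure states in units of $\e$, starting from a grid point nearest to $u_*$. Fix integers $N,M$. For small $\e$, the slopes of $f_\e$ strictly decrease between the states $0$ and $N+1$. In this range positive jumps are single shocks, and adjacent ones approach each other. When shocks of sizes $a\e$ and $b\e$ merge, their speeds change by $\frac\kappa2b\e+o(\e)$ and $\frac\kappa2a\e+o(\e)$ respectively. The merger contributes $\kappa ab\e^2+o(\e^2)$ to $\int\Var$.

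First take a datum with successive states $0,1,\dots,N$, with jumps in generic position. Then $V_0=N\e$ and all shocks merge. The leftmost wave has $\Var=\frac\kappa2(N-1)\e+o(\e)$, and $\int\Var=\frac\kappa2N(N-1)\e^2+o(\e^2)$. Letting $\e\to0$ and then $N\to\infty$ gives $c\ge\kappa/2$ in the first two cases.

Next take the states $0,N,N+1,N,\dots,N+1,N$, where $N+1$ occurs $M$ times. The $2M$ small fronts have the same speed, and the large shock meets them one after the other. Each positive one contributes $\kappa N\e^2+o(\e^2)$, and each negative one contributes $\frac\kappa2N\e^2+o(\e^2)$. In the third case we get
\[
\tfrac32\kappa NM\le c\,(N+1)(N+2M).
\]
Letting $M\to\infty$ and then $N\to\infty$ gives $c\ge\frac34\kappa$. Since $\kappa$ can be taken arbitrarily close to $K$, the proof is complete.
\end{proof}

\section{Analysis of the Glimm scheme for systems}\label{S_system}

In this section $V=\TV(\bar u)$, and $\delta_0$ is reduced whenever necessary. After a linear change of the variables $(t,x)$, the eigenvalues $\lambda_1<\dots<\lambda_n$ of $Df$ lie in $(0,1)$.

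\subsection{Definition of waves for systems}\label{Ss_waves_sys}

We first recall the Riemann solver of \cite{BB}; see also \cite[Section 2.1]{BM3} and \cite{BaM2}. For each $k$ there are functions $\tilde r_k(u,v,\sigma)\in\R^n$ and $\tilde\lambda_k(u,v,\sigma)\in\R$, of class $C^2$ near $(0,0,\lambda_k(0))$, such that
\begin{equation}\label{gen_eig}
\tilde\lambda_k(u,0,\sigma)=\lambda_k(u),\qquad\hat\lambda_{k-1}<\tilde\lambda_k<\hat\lambda_k,
\end{equation}
with constants $0<\hat\lambda_0<\dots<\hat\lambda_n<1$. For small $u^-$ and small $s\ge0$ there is a unique Lipschitz curve $\gamma=(u,v,\sigma)$ on $[0,s]$, with values near $(0,0,\lambda_k(0))$, which solves
\begin{equation}\label{curve}
\begin{gathered}
u(\tau)=u^-+\int_0^\tau\tilde r_k(\gamma),\qquad F(\tau)=\int_0^\tau\tilde\lambda_k(\gamma),\\
v=F-\conv_{[0,s]}F,\qquad\sigma=(\conv_{[0,s]}F)' .
\end{gathered}
\end{equation}
We call $\gamma$ a \emph{$k$-curve} and $F$ its \emph{reduced flux}, and we set $T^k_su^-=u(s)$. We freely translate the parameter interval. For $s<0$ one uses the concave envelope on $[s,0]$. The substitution $(\tau,v,F)\mapsto(-\tau,-v,-F)$ turns this case into \eqref{curve}, with $-\tilde r_k(u,-v,\sigma)$ and $\tilde\lambda_k(u,-v,\sigma)$ in place of $\tilde r_k$ and $\tilde\lambda_k$. All statements on negative waves are understood through this substitution.

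A small jump $(u^L,u^R)$ determines unique small strengths $s_1,\dots,s_n$ such that $u^R=T^n_{s_n}\circ\dots\circ T^1_{s_1}u^L$. Its $k$-waves are labeled by $\tau\in\I(s_k)$, and their speeds are the values $\sigma(\tau)$ on the corresponding $k$-curve.

The Glimm solution has the value $u^{i,m}$ at time $t_i=i\e$ on $[m\e,(m+1)\e)$. The strengths of the jump $(u^{i,m-1},u^{i,m})$ at the node $(i,m)$ are denoted by $s_k^{i,m}$. Given the sampling number $\vartheta_i\in[0,1]$, the waves at $(i-1,m)$ with speed at most $\vartheta_i$ go to $(i,m)$, and the others go to $(i,m+1)$. The state between the two groups is $u^{i,m}$. If a $k$-curve is cut in this way, the cut is at a contact point. By (E2) and uniqueness, the two pieces are again $k$-curves, with the same reduced flux up to a constant.

Thus at a node $(i,m)$ with $i\ge1$, a jump $(u^L,u^M)$ with strengths $s'_k$ arrives from the left, and a jump $(u^M,u^R)$ with strengths $s''_k$ arrives from the right. They are replaced by $(u^L,u^R)$, with strengths $s_k=s_k^{i,m}$. Set
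\[
E^{i,m}:=\sum_{k=1}^n\Big(|s_k-s'_k-s''_k|+|s'_k|+|s''_k|-|s'_k+s''_k|\Big).
\]
This is bounded by a constant times the sum of the transversal and cubic amounts of interaction and of the cancellation. Bianchini's theorem \cite{B} (see also \cite[Section 2]{BM3}) therefore gives the following. If $\delta_0$ is small, the scheme is defined for all times, for every $\e$ and every sampling sequence, and
\begin{equation}\label{bianchini}
\sup_i\sum_{m,k}|s_k^{i,m}|+\sum_{i,m}E^{i,m}\le CV .
\end{equation}

We trace waves with the identification used in \cite{BM3}. At a node, translate the labels of the incoming $k$-waves so that they fill $\I(s'_k)$ and $s'_k+\I(s''_k)$. An incoming wave \emph{survives} if it has the sign of $s_k$ and its label lies in $\I(s'_k+s''_k)\cap\I(s_k)$. It is then identified with the outgoing wave having the same label. The other incoming waves are canceled, and the other outgoing waves are \emph{created}. On each incoming $k$-curve, the canceled waves have measure at most $E^{i,m}$. The same bound holds for the created $k$-waves.

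Let $\W_k$ be the disjoint union of the sets of initial and of created $k$-waves, with the Lebesgue measure $dw$. By \eqref{bianchini}, $|\W_k|\le CV$. Let $\Delta_k^{i,m}$ be the integral of $|\sigma(t_i,w)-\sigma(t_{i-1},w)|$ over the $k$-waves surviving at $(i,m)$. This is the quantity estimated in \cite{BM3}. Since labels change by piecewise translations,
\begin{equation}\label{fubini}
\sum_{i=1}^N\sum_m\Delta_k^{i,m}=\int_{\W_k}\Var_N(w)\,dw\le CV\sup_{\W_k}\Var_N ,
\end{equation}
where $\Var_N$ is again the partial sum of \eqref{var} up to time $t_N$.

\subsection{The main theorem for systems}

Let $w$ be a $k$-wave, located at the node $(i,m_i)$ at time $t_i$. Denote by $\Phi_i(w)$ the value of $\Phi$ on the whole $k$-curve of that node, computed with its reduced flux and with $\xi$ equal to the label of $w$. When $w$ survives at $(i,m_i)$, the strength of the waves which cross it there is
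\[
R_i(w):=\begin{cases}\sum_{h<k}|s''_h|&\text{if $w$ arrives from the left},\\[2pt]\sum_{h>k}|s'_h|&\text{if $w$ arrives from the right}.\end{cases}
\]
Theorem \ref{T_system} is a consequence of the next two propositions.

\begin{proposition}\label{P_local}
If the $k$-wave $w$ survives at $(i,m_i)$, then
\[
|\sigma(t_i,w)-\sigma(t_{i-1},w)|\le\Phi_i(w)-\Phi_{i-1}(w)+C\big(R_i(w)+E^{i,m_i}+\Delta_k^{i,m_i}\big).
\]
\end{proposition}

\begin{proposition}\label{P_cross}
Every wave satisfies $\sum_iR_i(w)\le CV$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T_system}]
Fix $k$ and $N$, and let $B_N=\sup_{\W_k}\Var_N$. Since speeds lie in $(0,1)$, we have $B_N\le N<\infty$. Reduced fluxes have uniformly bounded second derivative (Lemma \ref{L_compare} below), so $0\le\Phi_i(w)\le CV$ by Proposition \ref{P_key}(1) and \eqref{bianchini}. Sum the inequality of Proposition \ref{P_local} over the life of a wave up to time $t_N$. By Proposition \ref{P_cross}, \eqref{bianchini} and \eqref{fubini},
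\[
B_N\le CV+CV\,B_N .
\]
If $C\delta_0\le\frac12$, then $B_N\le2CV$ for all $N$.
\end{proof}

\subsection{Comparison of two curves}

\begin{lemma}\label{L_compare}
Let $\gamma=(u,v,\sigma)$ and $\bar\gamma=(\bar u,\bar v,\bar\sigma)$ be positive $k$-curves on the intervals $I$ and $J$, with reduced fluxes $F$ and $\bar F$. Then $|F''|\le C$. Moreover, for any $\tau_0\in I\cap J$, we have on $I\cap J$
\begin{align}
|u-\bar u|+|v-\bar v|&\le C\big(|(u-\bar u)(\tau_0)|+|(v-\bar v)(\tau_0)|+\|\sigma-\bar\sigma\|_{L^1(I\cap J)}\big),\label{cmp0}\\
|F'-\bar F'|&\le C\big(|u-\bar u|+|v-\bar v|+|v|\,|\sigma-\bar\sigma|\big),\label{cmp1}\\
|F''-\bar F''|&\le C|\gamma-\bar\gamma|\quad\text{a.e.}\label{cmp2}
\end{align}
\end{lemma}

(In this lemma and in the next two proofs, $\bar u$ is a component of $\bar\gamma$, not the initial datum.)

\begin{proof}
We have $u'=\tilde r_k(\gamma)$ and $v'=\tilde\lambda_k(\gamma)-\sigma$, so \eqref{cmp0} is Gronwall's inequality. By \eqref{gen_eig}, $|\partial_\sigma\tilde\lambda_k|\le C|v|$, and this gives \eqref{cmp1}. Next, $\sigma'=0$ on $\{v>0\}$, while $\partial_\sigma\tilde\lambda_k(\gamma)=0$ on $\{v=0\}$. The chain rule therefore gives $F''=\Lambda(\gamma)$ a.e., where
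\[
\Lambda=D_u\tilde\lambda_k\cdot\tilde r_k+\partial_v\tilde\lambda_k\,(\tilde\lambda_k-\sigma)
\]
is bounded and Lipschitz continuous. This proves \eqref{cmp2} and the bound on $F''$.
\end{proof}

From now on $K$ is a common bound for the second derivatives of all reduced fluxes. Notice also that $|v'|\le1$.

\begin{lemma}\label{L_states}
If $u^+=T^k_su^-$ and $\bar u^+=T^k_{\bar s}\bar u^-$, with $s,\bar s$ small, then
\[
|u^+-\bar u^+|\le C\big(|u^--\bar u^-|+|s-\bar s|\big),\qquad|u^--\bar u^-|\le C\big(|u^+-\bar u^+|+|s-\bar s|\big).
\]
\end{lemma}

\begin{proof}
If $s\bar s\le0$, then $|s|+|\bar s|=|s-\bar s|$ and the claim is clear. So assume $s,\bar s>0$. Translate the parameter intervals $I,J$ so that they have a common endpoint $\tau_0$: the left one for the first inequality, the right one for the second. Both $v$ and $\bar v$ vanish at $\tau_0$.

Let $d=\|\sigma-\bar\sigma\|_{L^\infty(I\cap J)}$. Applying \eqref{Sigma_lip} and \eqref{Sigma_flux} at every interior point of $I\cap J$, we get $d\le\|F'-\bar F'\|_{L^\infty(I\cap J)}+\frac K2|s-\bar s|$. Since $|v|\le s$, \eqref{cmp0} and \eqref{cmp1} give
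\[
d\le C\big(|(u-\bar u)(\tau_0)|+|s-\bar s|+sd\big).
\]
The last term can be absorbed. We conclude by \eqref{cmp0} and the bounds $|u'|,|\bar u'|\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{P_local}}

We may assume that $w$ is positive. Let $\xi$ be its label. Let $\gamma$, with reduced flux $F$, be the incoming $k$-curve carrying $w$. It is defined on $I=[0,s'_k]$ or on $I=[s'_k,s'_k+s''_k]$. Let $\bar\gamma$, with reduced flux $\bar F$, be the outgoing $k$-curve, defined on $J=[0,s_k]$. Both intervals are marked. By Proposition \ref{P_key}(2),
\begin{align*}
\Sigma_F(I)&=\sigma(t_{i-1},w),&\Phi_F(I)&=\Phi_{i-1}(w),\\
\Sigma_{\bar F}(J)&=\sigma(t_i,w),&\Phi_{\bar F}(J)&=\Phi_i(w).
\end{align*}
Write $E=E^{i,m_i}$ and $e=R_i(w)+E+\Delta_k^{i,m_i}$. Since the canceled waves of $\gamma$ have measure at most $E$,
\begin{equation}\label{L1}
|I\setminus J|\le E,\qquad\|\sigma-\bar\sigma\|_{L^1(I\cap J)}\le\Delta_k^{i,m_i}+E\le e .
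\end{equation}

\smallskip
\emph{Step 1: the components $u$ and $v$.} Suppose that $w$ arrives from the left, and take $\tau_0=0$. Both $v$ and $\bar v$ vanish there. The states $u(0)$ and $\bar u(0)$ are reached from $u^L$ along the families $h<k$, with strengths $s'_h$ and $s_h$ respectively. By Lemma \ref{L_states},
\[
|u(0)-\bar u(0)|\le C\sum_{h<k}|s_h-s'_h|\le Ce .
\]
Suppose that $w$ arrives from the right. The final states of $\gamma$ and $\bar\gamma$ are both joined to $u^R$ along the families $h>k$, with strengths $s''_h$ and $s_h$. By Lemma \ref{L_states} they differ by at most $C\sum_{h>k}|s_h-s''_h|\le Ce$. Take $\tau_0=\min\{s_k,s'_k+s''_k\}\in I\cap J$. This point is within distance $E$ of the right endpoints of $I$ and $J$, where $v$ and $\bar v$ respectively vanish.

In both cases $|(u-\bar u)(\tau_0)|+|(v-\bar v)(\tau_0)|\le Ce$. By \eqref{cmp0} and \eqref{L1},
\begin{equation}\label{uv}
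|u-\bar u|+|v-\bar v|\le Ce\qquad\text{on }I\cap J .
\end{equation}

\smallskip
\emph{Step 2: localization.} Fix $\eta>0$. There is a marked interval $I^*\subset I$, whose endpoints are contact points of $I$ for $F$, such that $\osc_{I^*}\sigma\le\eta$. Indeed, if $p_I<\xi$ we take $I^*=[p_I,q_I]$, on which $\sigma$ is constant. Otherwise we take $I^*=[p,\xi]$, with $p<\xi$ a contact point close to $\xi$. Put
\[
H=I^*\cap J,\qquad d=\|\sigma-\bar\sigma\|_{L^\infty(H)},\qquad\rho=\|F'-\bar F'\|_{L^\infty(H)} .
\]
Then $H$ is marked and $|I^*\setminus H|\le E$. We claim that
\begin{equation}\label{claim}
\rho+|H|\,d\le C(e+\eta).
\end{equation}

We first observe that
\begin{equation}\label{osc}
\osc_H\bar\sigma\le\osc_H(\conv_H\bar F)' .
\end{equation}
If $H$ contains no contact point of $J$ for $\bar F$, then $\bar\sigma$ is constant on $H$. Otherwise let $c_1\le c_2$ be the first and the last such point in $H$. The continuous function $\bar\sigma$ is constant on each component of $H\setminus[c_1,c_2]$, and $\conv_J\bar F=\conv_H\bar F$ on $[c_1,c_2]$ by (E2). This proves \eqref{osc}.

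On $I^*$ we have $\sigma=(\conv_{I^*}F)'$. Applying \eqref{Sigma_lip} and \eqref{Sigma_flux} at every interior point of $H$, we find
\[
\big|(\conv_H\bar F)'-\sigma\big|\le\rho+\tfrac K2E\qquad\text{on }H .
\]
Together with \eqref{osc}, this yields $\osc_H(\sigma-\bar\sigma)\le2\eta+2\rho+KE$. A function is bounded by the mean of its absolute value plus its oscillation, so by \eqref{L1}
\[
|H|\,d\le e+|H|\,(2\eta+2\rho+KE).
\]
On the other hand, $v$ vanishes at the endpoints of $I^*$, so $|v|\le|H|+E$ on $H$. Since $d\le1$, \eqref{cmp1} and \eqref{uv} give
\[
\rho\le C\big(e+|H|\,d\big).
\]
As $|H|\le CV$ is small, the last two inequalities imply \eqref{claim}.

\smallskip
\emph{Step 3: conclusion.} By Proposition \ref{P_stab}, \eqref{cmp2}, \eqref{uv} and \eqref{claim},
\[
|\Phi_F(H)-\Phi_{\bar F}(H)|\le C|H|(e+d)\le C(e+\eta).
\]
By Proposition \ref{P_key}(2), $\Sigma_F$ and $\Phi_F$ take the same values on $I^*$ as on $I$. Hence \eqref{key} and \eqref{Sigma_flux} give
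\begin{align*}
|\Sigma_F(H)-\Sigma_F(I)|&\le\Phi_F(H)-\Phi_F(I)+KE,\\
|\Sigma_{\bar F}(H)-\Sigma_F(H)|&\le\rho,\\
|\Sigma_{\bar F}(J)-\Sigma_{\bar F}(H)|&\le\Phi_{\bar F}(J)-\Phi_{\bar F}(H).
\end{align*}
Adding these inequalities, we obtain
\[
|\Sigma_{\bar F}(J)-\Sigma_F(I)|\le\Phi_{\bar F}(J)-\Phi_F(I)+C(e+\eta).
\]
Letting $\eta\to0$ completes the proof. \qed

\subsection{Proof of Proposition \ref{P_cross}}

This is Glimm's argument on approaching waves \cite{G}. As long as the $k$-wave $w$ is present, set
\[
A_i:=\sum_{h<k}\sum_{m>m_i}|s_h^{i,m}|+\sum_{h>k}\sum_{m<m_i}|s_h^{i,m}| .
\]
Strengths are additive under cutting, and $|s_h|\le|s'_h|+|s''_h|+|s_h-s'_h-s''_h|$ at every node. We show that
\begin{equation}\label{approach}
A_i\le A_{i-1}-R_i(w)+\sum_mE^{i,m}.
\end{equation}
It is enough to check that all the incoming waves which contribute to $A_i$ or to $R_i(w)$ were counted in $A_{i-1}$, since no wave contributes to both.

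Suppose that $m_i=m_{i-1}+1$, so that $w$ arrives from the left. Then $\vartheta_i<\hat\lambda_k$, and all waves of the families $h>k$ move to the right. Those which arrive at nodes $m<m_i$ come from nodes $m<m_{i-1}$. For $h<k$, the waves which arrive at nodes $m>m_i$, and those which arrive at $m_i$ from the right, come from nodes $m\ge m_i>m_{i-1}$.

Suppose that $m_i=m_{i-1}$, so that $w$ arrives from the right. Then $\vartheta_i>\hat\lambda_{k-1}$, and no wave of a family $h<k$ moves. For $h>k$, the waves which arrive at nodes $m<m_i$, and those which arrive at $m_i$ from the left, come from nodes $m<m_{i-1}$.

This proves \eqref{approach}. By \eqref{bianchini} we have $0\le A_i\le CV$, and the proposition follows by summing \eqref{approach}. \qed

\subsection{Trajectories of the waves}

Let $\mathtt x_\e(t,w)$ be the piecewise affine function with $\mathtt x_\e(t_i,w)=m_i\e$, and extend $\sigma(\cdot,w)$ as a constant on each $[t_i,t_{i+1})$. Let $B$ be the right-hand side of \eqref{E_system}, or $\frac12\|f''\|_{L^\infty}\TV(\bar u)$ for a scalar equation.

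\begin{corollary}\label{C_traj}
Let $(\vartheta_i)$ be equidistributed in $[0,1]$, and let $T>0$. Then
\[
\lim_{\e\to0}\ \sup\Big|\mathtt x_\e(t'',w)-\mathtt x_\e(t',w)-\int_{t'}^{t''}\sigma(t,w)\,dt\Big|=0,
\]
where the supremum is over all waves $w$ and all intervals $[t',t'']\subset[0,T]$ on which $\mathtt x_\e(\cdot,w)$ is defined. Consequently, if trajectories $\mathtt x_\e(\cdot,w_\e)$ converge uniformly on an interval to a curve $y$ along a sequence $\e\to0$, then $\dot y$ coincides a.e.\ with a function of total variation at most $B$.
\end{corollary}

\begin{proof}
By equidistribution,
\[
d_\e:=\e\sup_{0\le i<j\le T/\e}\ \sup_{\lambda\in[0,1]}\big|\#\{l:\ i<l\le j,\ \vartheta_l<\lambda\}-\lambda(j-i)\big|\longrightarrow0 .
\]
Up to an error $2\e$, we may take $t',t''$ in $\e\Z$. Fix an integer $M$, and divide $[t',t'']$ into at most $M$ blocks of time steps, each of length at most $T/M+\e$. On one block, let $\alpha$ and $\beta$ be the minimum and the maximum of $\sigma(\cdot,w)$. The wave moves at each step with $\vartheta_l<\alpha$, and only at steps with $\vartheta_l<\beta$. Its displacement thus differs from $\int\sigma\,dt$ by at most $d_\e+(\beta-\alpha)(T/M+\e)$.

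The numbers $\beta-\alpha$ add up to at most $\Var(w)\le B$. The total error is therefore at most $Md_\e+B(T/M+\e)+2\e$, which proves the first statement. The second follows from the first and from Helly's theorem, applied to the functions $\sigma(\cdot,w_\e)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} F.~Ancona and A.~Marson, \emph{Sharp convergence rate of the Glimm scheme for general nonlinear hyperbolic systems}, Comm. Math. Phys. \textbf{302} (2011), 581--630.

\bibitem{BaM1} E.~Baitenov and S.~Modena, \emph{A local-in-time quadratic functional for scalar conservation laws}, arXiv:2611.30663 (2026).

\bibitem{BaM2} E.~Baitenov and S.~Modena, \emph{The cost functional for hyperbolic systems of conservation laws}, arXiv:2611.30664 (2026).

\bibitem{BBBB} R.~E.~Barlow, D.~J.~Bartholomew, J.~M.~Bremner and H.~D.~Brunk, \emph{Statistical Inference under Order Restrictions}, Wiley, 1972.

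\bibitem{B} S.~Bianchini, \emph{Interaction estimates and Glimm functional for general hyperbolic systems}, Discrete Contin. Dyn. Syst. \textbf{9} (2003), 133--166.

\bibitem{BB} S.~Bianchini and A.~Bressan, \emph{Vanishing viscosity solutions of nonlinear hyperbolic systems}, Ann. of Math. \textbf{161} (2005), 223--342.

\bibitem{BM1} S.~Bianchini and S.~Modena, \emph{On a quadratic functional for scalar conservation laws}, J. Hyperbolic Differ. Equ. \textbf{11} (2014), 355--435; arXiv:1311.2929.

\bibitem{BM2} S.~Bianchini and S.~Modena, \emph{Quadratic interaction functional for systems of conservation laws: a case study}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{9} (2014), 487--546.

\bibitem{BM3} S.~Bianchini and S.~Modena, \emph{Quadratic interaction functional for general systems of conservation laws}, Comm. Math. Phys. \textbf{338} (2015), 1075--1152; arXiv:1412.6408.

\bibitem{D} C.~M.~Dafermos, \emph{Polygonal approximations of solutions of the initial value problem for a conservation law}, J. Math. Anal. Appl. \textbf{38} (1972), 33--41.

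\bibitem{G} J.~Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. \textbf{18} (1965), 697--715.

\bibitem{L} T.-P.~Liu, \emph{The deterministic version of the Glimm scheme}, Comm. Math. Phys. \textbf{57} (1977), 135--148.

\bibitem{M} S.~Modena, \emph{A ``forward-in-time'' quadratic potential for systems of conservation laws}, NoDEA Nonlinear Differential Equations Appl. \textbf{24} (2017); arXiv:1701.02121.

\bibitem{MB} S.~Modena and S.~Bianchini, \emph{Convergence rate of the Glimm scheme}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{11} (2016), 235--300.

\end{thebibliography}

\end{document}
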